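\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\e}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of Wolff's inequality\\ for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of {\L}aba and Pramanik on Wolff's
inequality for hypersurfaces in $\R^{d+1}$ with $k$ flat directions. It
applies to all $k<d$ and $p>2+\frac{8}{d-k}$, which contains both of their
ranges. One duality lemma of Stein--Tomas type replaces the wave packets,
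pigeonholing and incidence estimates. No restriction, Kakeya or decoupling
theorem is used.
\end{abstract}

This note gives an elementary proof of the main theorem of {\L}aba and
Pramanik \cite{LP}. That theorem concerns an inequality, found by Wolff
\cite{W} and {\L}aba and Wolff \cite{LW} for circular cones and now called
$\ell^p$ decoupling, which bounds a function with Fourier support near a
surface in terms of its pieces on nearly flat sectors.

We first recall the setting. Let $S\subset\R^{d+1}$ be a bounded connected
$C^2$ hypersurface with bounded curvatures, by which we mean that its unit
normal $n$ is Lipschitz. It has $k$ flat directions, $0\le k<d$, and
$\eta(a)$ denotes the affine $k$-plane tangent to $S$ at $a$ in these
directions. The examples in \cite{LP} are the {\em nondegenerate surfaces}
($k=0$, with nonzero principal curvatures of arbitrary signs), the {\em
conical surfaces} over them ($k=1$), and the {\em $k$-cones}; see Section
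\ref{sec-cones}. We write $m=d-k$, and $S_\delta$ for the
$\delta$-neighbourhood of $S$.

\medskip
\noindent{\bf Assumption (A).} {\em For $0<\delta\le1$, the set $S_\delta$
is covered by finitely overlapping boxes $\Pi_a=\Pi_{a,\delta}$, called
sectors, with centers $a\in\M_\delta\subset S$. The following hold with
uniform constants.
\begin{itemize}
\item $\Pi_{a,\delta}$ has one side of length $C\delta$ parallel to $n(a)$,
$k$ sides of length $C$ parallel to $\eta(a)$, and $m$ sides of length
$C\delta^{1/2}$.
\item (angular separation) Given $a\in\M_\delta$, only $O(1)$ points
$b\in\M_\delta$ satisfy $|n(a)-n(b)|\le c\delta^{1/2}$.
\item (consistency) $\Pi_{b,\delta}\subset C'\Pi_{a,\sigma}$ whenever
$\delta\le\sigma$, $a\in\M_\sigma$ and $b\in\M_\delta\cap\Pi_{a,\sigma}$.
\end{itemize}}

We have dropped a further condition of \cite{LP}, which places $c\Pi_a$
inside $S_\delta$, and corrected a misprinted inequality sign in the angular
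separation. Finite overlap is meant in the sense in which it is used in
\cite[proof of Lemma 4.2(iii)]{LP}: it persists when the sectors are dilated
by a constant and thickened to width $\delta^{1/2}$. We need this only at
points of $S$. Thus, for fixed $\lambda\ge1$,
\begin{equation}\label{overlap}
\#\{a\in\M_\delta:\ \dist(x,\lambda\Pi_a)\le\lambda\delta^{1/2}\}\le
C_\lambda,\qquad x\in S.
\end{equation}
For all three classes of surfaces above, (\ref{overlap}) already follows from
angular separation, whatever the covering (Lemma \ref{cones}).

Let $\{\widehat{\Xi_a}\}_{a\in\M_\delta}$ be a smooth partition of unity on
$S_\delta$ subordinate to the sectors, and put
$\|f\|_{p,\delta}=(\sum_a\|\Xi_a*f\|_p^p)^{1/p}$.

\begin{theorem}\label{main}
Suppose that $S$ satisfies (A), and let $p>2+\frac8{d-k}$. If
$\supp\widehat f\subset S_\delta$, then for every $\e>0$
\begin{equation}\label{wolff}
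\|f\|_p\le C_\e\,\delta^{-\frac{d-k}2+\frac{d-k+1}p-\e}\|f\|_{p,\delta}.
\end{equation}
For given $d$ and $p$, the constant depends only on $\e$ and the constants in
(A).
\end{theorem}

In \cite{LP}, (\ref{wolff}) is proved for $k<\frac d3$,
$p>2+\frac8{d-3k}$, and for $k<\frac{3d-3}4$, $p>2+\frac{32}{3d-4k-3}$.
Theorem \ref{main} contains both cases, since $d-3k\le d-k$ and
$3d-4k-3<4(d-k)$.

For spheres and circular cones, Wolff's method was refined in \cite{GS} by
means of bilinear restriction estimates, and further in \cite{GSS}. The sharp
range is $p\ge2+\frac4{d-k}$. Bourgain and Demeter \cite{BD1}, \cite{BD2}
obtained it for nondegenerate surfaces and circular cones, and Guo and Oh
\cite{GO} deduced it from their theorems for conical surfaces and $k$-cones.
That route rests on the multilinear Kakeya inequality, a reduction from
linear to multilinear estimates, and an iteration over many scales. A recent
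elementary proof by Oliveira and Ramos \cite{OR} treats the elliptic
paraboloid in $\R^3$; it is specific to that dimension and to $L^4$. We do
not reach the sharp range. Our contribution is a proof, in every dimension
and signature, whose deepest ingredients are the theorems of Plancherel and
Riesz--Thorin.

The plan is as follows. Suppose first that $k=0$, and let $N=\delta^{-1/2}$.
As in \cite{W}, \cite{LW}, \cite{LP}, we apply the inequality twice at scale
$1/N$, and gain by replacing $N$ with $L=N^{1-\e_0}$ in one of the two
applications. Those papers justify the replacement through the combinatorics
of wave packets. Here we regard the inequality as a bound for an integral
operator. The inductive hypothesis controls this operator on slabs of width
$L$, and by duality the same bound holds on the whole set where the function
is large (Lemma \ref{large}). The lemma separates near and distant
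interactions as in the argument of Tomas \cite{T}. Bourgain used such
splittings to pass from local to global restriction estimates \cite{B1} and
to bound level sets of exponential sums \cite{B2}. Finally, the flat
directions are removed by repeated approximation with cylinders. This device
goes back to Pramanik and Seeger \cite{PS} and was used in this way in
\cite{BD1}, \cite{GO}; we check that (A) is enough for it.


\section{Notation and preliminaries}\label{sec-prel}

\noindent{\bf General notation:}
\medskip

We fix $p>2+8/m$ and set
\[
\gamma=\frac m2-\frac{m+1}p>0,\qquad
\e_0=\frac12-\frac4{m(p-2)}>0.
\]
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$. Constants may depend on
$d,p$, the constants in (A), and the parameters $A,\alpha$ below. Any other
dependence is shown by a subscript.

Dilates $\lambda E$ of a symmetric convex body are taken about its center. If
$E\subset E'$ are two such bodies with centers $e,e'$, then
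\begin{equation}\label{convex}
E-e\subset E'-e',\qquad \lambda E\subset2\lambda E'\quad(\lambda\ge1).
\end{equation}
In a rooted tree, $b\prec a$ means that $b$ is $a$ or a descendant of $a$.

\medskip
\noindent{\bf Trees of plates:}
\medskip

A {\em plate} of width $r$, center $(u_\theta,s_\theta)$ and slope
$\omega_\theta\in\R^m$ is a set
\[
\theta=\{(u,s)\in\R^m\times\R:\ |u-u_\theta|\le r,\
|s-s_\theta-\omega_\theta\cdot(u-u_\theta)|\le r^2\}.
\]
The next definition is a scale invariant form of (A) for $k=0$.

\begin{definition}
Let $A\ge1$. An {\em $A$-tree of depth $J$} is a finite rooted tree with
generations $\T_0,\dots,\T_J$, whose vertices in $\T_j$ are plates (possibly
repeated) of width $r_j=2^{-j}r_0$, such that:

\smallskip
(T1) $\theta\subset A\tau$ whenever $\theta\prec\tau$;

(T2) a ball of radius $r_j$ in $\R^m$ contains $u_\theta$ for at most $A$
vertices $\theta\in\T_j$, and contains $\omega_\theta$ for at most $A$ such
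vertices.

\smallskip\noindent
We let $D_A(J)$ be the least constant such that
\[
\Big\|\sum_{\theta\in\T_J}f_\theta\Big\|_p\le
D_A(J)\Big(\sum_{\theta\in\T_J}\|f_\theta\|_p^p\Big)^{1/p}
\]
for all these trees and all $f_\theta\in L^p(\R^{m+1})$ with
$\supp\widehat{f_\theta}\subset A\theta$.
\end{definition}

A vertex together with its descendants is again an $A$-tree. If the root has
center $(u_0,s_0)$ and slope $\omega_0$, the map
\[
(u,s)\mapsto\big(r_0^{-1}(u-u_0),\ r_0^{-2}(s-s_0-\omega_0\cdot(u-u_0))\big)
\]
takes plates to plates, changes slopes by
$\omega\mapsto(\omega-\omega_0)/r_0$, and preserves (T1), (T2). In estimating
$D_A(J)$ we may therefore assume that the tree is {\em normalized}: $r_0=1$
and $\omega_0=0$.

By (T1) and (\ref{convex}), the slopes of $\tau\in\T_i$ and of its children
differ by at most $2Ar_i$. Summing over generations and using (T2), we get
\begin{equation}\label{count}
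|\omega_\theta-\omega_\tau|\lesssim r_i\ \hbox{ for }\theta\prec\tau,\qquad
\#\{\theta\in\T_j:\theta\prec\tau\}\lesssim2^{m(j-i)}.
\end{equation}
The triangle inequality, applied to the leaves or to the children of the
root, now gives
\begin{equation}\label{trivial}
D_A(J)\lesssim2^{mJ},\qquad D_A(J+1)\lesssim D_A(J).
\end{equation}

\medskip
\noindent{\bf Trees of sectors:}
\medskip

Angular separation gives $\#\M_\delta\lesssim\delta^{-d/2}$. In particular
the connected set $S$ is covered by $O(1)$ sectors with $\delta=1$, so its
diameter is $O(1)$.

Given $\delta_0\le1$, put $\delta_j=4^{-j}\delta_0$, $r_j=\delta_j^{1/2}$ and
$\M^j=\M_{\delta_j}$. We regard the sets $\M^j$ as disjoint. For each
$b\in\M^{j+1}$ choose a {\em parent} $a\in\M^j$ with $b\in\Pi_a$. By
consistency, $\Pi_b\subset C\Pi_a$. Since $\Pi_b$ contains a $d$-dimensional
disc of radius $\gtrsim r_j$ normal to $n(b)$, we have
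$|n(b)\pm n(a)|\lesssim r_j$ for one choice of sign. Working down from
$\M^0$, we reverse normals where necessary so that this sign is always minus.
This changes only the constant in the angular separation.

\begin{lemma}\label{chain}
If $b\prec a\in\M^j$, then $|n(b)-n(a)|\lesssim r_j$ and $\Pi_b\subset
C\Pi_a$, with constants independent of the number of generations between
them.
\end{lemma}

\underline{Proof} The first claim follows by summing a geometric series. For
the second, let $a=a_j,a_{j+1},\dots,a_i=b$ be the line of descent. Fix
$\xi\in\Pi_b$ and put
\[
d_h=\dist(\xi,\eta(a_h)),\qquad e_h=|(\xi-a_h)\cdot n(a_h)|.
\]
We have $|\xi-a_h|\lesssim1$ for all $h$. Hence the orthogonal projection
$\xi'$ of $\xi$ onto $\eta(a_{h+1})$ lies in $C\Pi_{a_{h+1}}\subset
C'\Pi_{a_h}$. Writing $\xi-a_h=(\xi-\xi')+(\xi'-a_h)$, we obtain
\[
d_h\le d_{h+1}+Cr_h,\qquad e_h\le e_{h+1}+Cr_hd_{h+1}+Cr_h^2.
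\]
As $d_i\lesssim r_i$ and $e_i\lesssim r_i^2$, summation gives first
$d_h\lesssim r_h$ and then $e_h\lesssim r_h^2$. For $h=j$ this says that
$\xi\in C\Pi_a$. \qed


\section{Proof of Theorem \ref{main}}\label{sec-main}

The theorem will be deduced from the following estimate, in which there are
no flat directions.

\begin{proposition}\label{trees}
For all $A\ge1$ and $\e>0$ we have $D_A(J)\le C_{A,\e}4^{J(\gamma+\e)}$.
\end{proposition}

Let us grant this for now and prove (\ref{wolff}). Let $J$ be a large
integer, to be chosen in terms of $\e$, and put $\kappa=4^{-J}$. If
$\delta>\kappa$, there are $O_J(1)$ sectors and the triangle inequality
suffices. Otherwise write $\delta=\kappa^q\delta_0$ with $q\ge0$ an integer
and $\kappa^2<\delta_0\le\kappa$. Form the trees of sectors with roots $\M^0$
and leaves $\M^{qJ}=\M_\delta$.

By a partition of unity with $O_J(1)$ terms, it is enough to estimate
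$\phi*f$, where $\|\phi\|_1\lesssim1$ and $\supp\widehat\phi$ has diameter at
most $\kappa$. For a leaf $b$ put $f_b=\phi*\Xi_b*f$ and
$X_b=\supp\widehat{f_b}$. For any other vertex $b$, let $f_b$ and $X_b$ be
the sum and the union of these over the leaves below $b$. Discard the
vertices with $X_b$ empty. By Lemma \ref{chain},
\[
X_b\subset C\Pi_b\cap S_\delta\cap\supp\widehat\phi .
\]
We claim that for $a\in\M^j$, $j\le(q-1)J$,
\begin{equation}\label{step}
\|f_a\|_p\le C_\e\kappa^{-\gamma-\e}
\Big(\sum_{b\in\M^{j+J},\ b\prec a}\|f_b\|_p^p\Big)^{1/p},
\end{equation}
with $C_\e$ independent of $J$. Choose $J$ so that $C_\e\le\kappa^{-\e}$,
apply (\ref{step}) $q$ times, and sum over the $O_J(1)$ roots. This gives
$\|\phi*f\|_p\le C_J\delta^{-\gamma-2\e}\|f\|_{p,\delta}$, which is
(\ref{wolff}) with $2\e$ for $\e$.

To prove (\ref{step}) we project along $\eta(a)$. Take orthonormal
coordinates $\xi=(u,v,s)\in\R^m\times\R^k\times\R$ along the medium, long and
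short sides of $\Pi_a$, with $n(a)=(0,0,1)$. Consider $b\prec a$ in
$\M^{j+i}$, $0\le i\le J$, and write $r=r_j$, $\rho=r_{j+i}$. Since
$r\le2^{-J}$,
\begin{equation}\label{scales}
r^2\le\kappa^{1/2}r\le\rho.
\end{equation}
We have $\Pi_b-b\subset C(\Pi_a-a)$, and $r$ is small when $J$ is large. So
the linear space $\eta(b)-b$ is a graph over the $v$ variables, consisting of
vectors
\[
w_b(v)=\big(O(r|v|),\ v,\ O(r^2|v|)\big),\qquad v\in\R^k.
\]
Also $n(b)$ is a positive multiple of a vector $(-\omega_b,-\omega_b',1)$
with $|\omega_b|\lesssim r$. It is orthogonal to every $w_b(v)$, whence
$|\omega_b'|\lesssim r^2$.

Pick $\xi_b=(u_b,v_b,s_b)\in X_b$, and let $\theta_b$ be the plate of width
$\rho$, center $(u_b,s_b)$ and slope $\omega_b$. If $\xi\in X_b$, then
$\xi-\xi_b$ has length at most $\kappa$, lies within $O(\rho)$ of
$\eta(b)-b$, and has component $O(\rho^2)$ along $n(b)$. By (\ref{scales}),
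\[
|u-u_b|\lesssim\rho+\kappa r\lesssim\rho,\qquad
|s-s_b-\omega_b\cdot(u-u_b)|\lesssim\rho^2+\kappa r^2\lesssim\rho^2.
\]
Thus the projection of $X_b$ to the $(u,s)$ variables lies in $C\theta_b$.

The plates $\theta_b$ form an $A$-tree of depth $J$, with $A$ independent of
$J$. Indeed, if $b'\prec b$ then $\xi_{b'}\in X_b$ and, by Lemma \ref{chain},
$|\omega_{b'}-\omega_b|\lesssim\rho$. This gives (T1). For (T2), fix $b$ and
let $b'\prec a$ be of the same generation. If
$|\omega_b-\omega_{b'}|\le2\rho$, then
$|n(b)-n(b')|\lesssim\rho+r^2\lesssim\rho$, and angular separation leaves
$O(1)$ choices of $b'$. Suppose instead that $|u_b-u_{b'}|\le2\rho$. Since
$\xi_b,\xi_{b'}\in C\Pi_a$, we have $|s_b-s_{b'}|\lesssim r^2$. Hence the
point
\[
\xi_{b'}+w_{b'}(v_b-v_{b'})\in C\Pi_{b'}
\]
is within $O(\rho+\kappa r+r^2)=O(\rho)$ of $\xi_b$, which is within
$\delta\le\rho$ of $S$. Now (\ref{overlap}) leaves $O(1)$ choices of $b'$.

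Freeze the variables dual to $v$. Each $f_b$ becomes a function on $\R^{m+1}$
with Fourier support in the projection of $X_b$, hence in $A\theta_b$ if $A$
is large enough. Apply Proposition \ref{trees} and take the $L^p$ norm in the
frozen variables. This proves (\ref{step}). \qed

\medskip

It remains to prove Proposition \ref{trees}. For $p=\infty$ it is contained
in (\ref{trivial}), so from now on $p<\infty$.

\begin{definition}
For $\alpha>0$, $P(\alpha)$ is the statement that for every $A\ge1$ we have
$D_A(J)\lesssim4^{J(\gamma+\alpha)}$, uniformly in $J\ge0$.
\end{definition}

\begin{proposition}\label{induct}
$P(\alpha)$ implies $P((1-\frac{\e_0}2)\alpha)$.
\end{proposition}

By (\ref{trivial}), $P(m/2)$ holds. Finitely many applications of Proposition
\ref{induct} then give $P(\e)$, which is Proposition \ref{trees}. The next
two sections prove Proposition \ref{induct}.


\section{Localization by duality}\label{sec-local}

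We write $x=(y,t)\in\R^m\times\R$ for the variables dual to $(u,s)$. Given
$L>0$, divide $\R^{m+1}$ into the slabs $Z_\nu=\{\nu L\le t<(\nu+1)L\}$,
$\nu\in\Z$.

\begin{lemma}\label{large}
Let $Y$ be a $\sigma$-finite measure space, and let
$TG(x)=\int_YK(x,z)G(z)\,dz$, where $|K|$ is the kernel of a bounded operator
from $L^p(Y)$ to $L^p(\R^{m+1})$. Suppose that, for some $\Lambda,B>0$,
\begin{equation}\label{near}
\|TG\|_{L^p(Z_\nu)}\le\Lambda\|G\|_p\quad\hbox{for all }\nu\hbox{ and }G,
\end{equation}
\begin{equation}\label{far}
\int_Y|K(x,z)K(x',z)|\,dz\le B^2\quad\hbox{whenever }|t-t'|\ge L.
\end{equation}
If $F\in L^2\cap L^p(Y)$ and $E=\{|TF|>2B\|F\|_2\}$, then
$\|TF\|_{L^p(E)}\le4\Lambda\|F\|_p$.
\end{lemma}

\underline{Proof} We may assume $F\ne0$. Put $I=\int_E|TF|^p<\infty$ and
$g=\chi_E|TF|^{p-2}TF$. Then
\[
I=\langle F,T^*g\rangle,\qquad\|g\|_{p'}=I^{1/p'},\qquad
B\|F\|_2\|g\|_1\le I/2.
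\]
Let $h_\nu=|T^*(\chi_{Z_\nu}g)|$ and
$H=(\sum_{|\mu-\nu|\ge2}h_\mu h_\nu)^{1/2}$. Expanding the square gives
$(\sum h_\nu)^2\le3\sum h_\nu^2+H^2$. Since $p'\le2$, it follows that
\[
|T^*g|\le2\Big(\sum_\nu h_\nu^{p'}\Big)^{1/p'}+H.
\]
By the dual of (\ref{near}), the first term has $L^{p'}$ norm at most
$2\Lambda\|g\|_{p'}$. By (\ref{far}),
\[
\|H\|_2^2\le\iint_{|t-t'|\ge L}|g(x)g(x')|\int_Y|K(x,z)K(x',z)|\,dz\,dx\,dx'
\le B^2\|g\|_1^2.
\]
Pairing with $F$, we get $I\le2\Lambda\|F\|_pI^{1/p'}+I/2$, and the lemma
follows. \qed

\medskip

We use this to estimate a sum over $j$ generations by the constant for a
smaller number $i$ of generations, up to an $L^2$ error.

\begin{lemma}\label{shorten}
Let $0\le i\le j$, $L=4^i$ and $N=4^j$. Given a normalized $A$-tree of depth
$j$ and functions $F_\tau\in L^2\cap L^p$, $\tau\in\T_j$, with
$\supp\widehat{F_\tau}\subset A\tau$, we have
\begin{align*}
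\Big\|\sum_\tau F_\tau\Big\|_p\lesssim{}&
(N/L)^\gamma D_{5A^2}(i)\Big(\sum_\tau\|F_\tau\|_p^p\Big)^{1/p}\\
&+\big[(N/L)^mN^{-1-\frac m2}\big]^{\frac12-\frac1p}
\Big(\sum_\tau\|F_\tau\|_2^2\Big)^{1/2}.
\end{align*}
\end{lemma}

\underline{Proof} Fix a smooth $\varphi$ which equals $1$ near
$\{|u|,|s|\le A\}$ and is supported in $\{|u|,|s|\le2A\}$. Define
\[
\widehat{K_\tau}(u,s)=\varphi\big(N^{1/2}(u-u_\tau),\
N(s-s_\tau-\omega_\tau\cdot(u-u_\tau))\big),
\]
so that
\begin{equation}\label{kernel}
|K_\tau(y,t)|=N^{-1-\frac m2}
\big|\check\varphi\big(N^{-1/2}(y+t\omega_\tau),\,t/N\big)\big|.
\end{equation}
Take $Y=\T_j\times\R^{m+1}$ and $TG=\sum_\tau K_\tau*G_\tau$. For
$F=(F_\tau)$ we have $TF=\sum F_\tau$. We verify the two hypotheses of Lemma
\ref{large}.

\smallskip
{\it Distant points.} Write $x-x'=(y,t)$ with $|t|\ge L$. By (\ref{kernel}),
the integral in (\ref{far}) equals
\[
N^{-1-\frac m2}\sum_\tau\Phi\big(N^{-1/2}(y+t\omega_\tau),\,t/N\big),
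\]
where $\Phi(x)=\int|\check\varphi(x+z)\check\varphi(z)|\,dz$ decays rapidly.
The slopes for which $N^{-1/2}(y+t\omega_\tau)$ lies in a given unit ball are
confined to a ball of radius $N^{1/2}/L=(N/L)r_j$. By (T2) there are
$O((N/L)^m)$ of them. Hence (\ref{far}) holds with
\[
B^2=C(N/L)^mN^{-1-\frac m2}.
\]

{\it One slab.} Fix a Schwartz function $\zeta$ on $\R$ with $|\zeta|\ge1$ on
$[0,1]$ and $\supp\widehat\zeta\subset[-1,1]$. For $\pi\in\T_i$, let
\[
T_\pi G(y,t)=\zeta(t/L-\nu)\sum_{\tau\prec\pi}K_\tau*G_\tau(y,t).
\]
This operator acts on the subfamily $(G_\tau)_{\tau\prec\pi}$. By (T1) and
(\ref{convex}), the sum has Fourier support in $4A^2\pi$. The factor $\zeta$
moves it by at most $1/L=r_i^2$ in the $s$ direction, so $T_\pi G$ has
Fourier support in $5A^2\pi$.

By (\ref{count}) and $\|K_\tau\|_1\lesssim1$, the norm of $T_\pi$ on
$L^\infty$ is $O((N/L)^{m/2})$. For fixed $t$, the summands have Fourier
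supports in the balls $|u-u_\tau|\le2Ar_j$, which overlap boundedly by (T2).
The theorem of Plancherel in $y$, followed by the inequalities of Young and
Cauchy--Schwarz, gives
\begin{align*}
\Big\|\sum_{\tau\prec\pi}K_\tau*G_\tau(\cdot,t)\Big\|_2^2
&\lesssim\sum_{\tau\prec\pi}\|G_\tau\|_2^2\int\|K_\tau(\cdot,t')\|_1^2\,dt'\\
&\lesssim N^{-1}\sum_{\tau\prec\pi}\|G_\tau\|_2^2.
\end{align*}
Integrating against $|\zeta(t/L-\nu)|^2$, we see that the norm of $T_\pi$ on
$L^2$ is $O((L/N)^{1/2})$. By the Riesz--Thorin theorem, its norm on $L^p$ is
at most a constant times
$(N/L)^{\frac m2(1-\frac2p)-\frac1p}=(N/L)^\gamma$. Therefore
\begin{align*}
\|TG\|_{L^p(Z_\nu)}\le\Big\|\sum_\pi T_\pi G\Big\|_p
&\le D_{5A^2}(i)\Big(\sum_\pi\|T_\pi G\|_p^p\Big)^{1/p}\\
&\lesssim(N/L)^\gamma D_{5A^2}(i)\|G\|_p,
\end{align*}
which is (\ref{near}).

\smallskip
Lemma \ref{large} now bounds $\|TF\|_{L^p(E)}$ by the first term in the
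statement. Also $\|TF\|_2\lesssim\|F\|_2$ by (T2), so that
\[
\int_{E^c}|TF|^p\le(2B\|F\|_2)^{p-2}\|TF\|_2^2\lesssim B^{p-2}\|F\|_2^p.
\]
This gives the second term. \qed


\section{Proof of Proposition \ref{induct}}\label{sec-induct}

By (\ref{trivial}) it suffices to consider even depths. Take a normalized
$A$-tree of depth $2j$ and functions $f_\theta\in L^p$, $\theta\in\T_{2j}$,
with Fourier supports in $A\theta$. Put
\[
N=4^j,\qquad i=\lfloor(1-\e_0)j\rfloor,\qquad L=4^i,
\]
so that $L$ is comparable to $N^{1-\e_0}$. The leaves have width $1/N$, and
by (\ref{count}) there are $O(N^m)$ of them. Let $f=\sum f_\theta$, and
$f_\tau=\sum_{\theta\prec\tau}f_\theta$ for $\tau\in\T_j$.

Fix a Schwartz function $\psi$ on $\R^{m+1}$ with $|\psi|\ge1$ on
$[0,1]^{m+1}$ and with Fourier support in the unit ball. Tile $\R^{m+1}$ by
cubes $Q=x_Q+[0,N]^{m+1}$, and set $\psi_Q(x)=\psi((x-x_Q)/N)$. The Fourier
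support of $\psi_Qf_\theta$ lies in $\{|u-u_\theta|\le(A+1)/N\}$, and these
sets overlap boundedly by (T2). By orthogonality and H\"older's inequality,
\begin{align}
\sum_\tau\|\psi_Qf_\tau\|_2^2&\lesssim\sum_\theta\int|f_\theta|^2|\psi_Q|^2
\notag\\
&\lesssim(N^m\cdot N^{m+1})^{1-\frac2p}
\Big(\sum_\theta\int|f_\theta|^p|\psi_Q|^2\Big)^{2/p}.\label{orth}
\end{align}

All slopes are $O(1)$ by (\ref{count}). Hence $\psi_Qf_\tau$ has Fourier
support in $A_1\tau$, for some $A_1\ge A$ depending only on $A$. Apply Lemma
\ref{shorten}, with $A_1$ for $A$, to $F_\tau=\psi_Qf_\tau$, and insert
(\ref{orth}). Then sum the $p$-th powers over $Q$, using
$1\le\sum_Q|\psi_Q|^p\lesssim\sum_Q|\psi_Q|^2\lesssim1$. With $A'=5A_1^2$,
the result is
\begin{align*}
\|f\|_p\lesssim{}&(N/L)^\gamma D_{A'}(i)
\Big(\sum_\tau\|f_\tau\|_p^p\Big)^{1/p}\\
&+\big[(N/L)^mN^{\frac{3m}2}\big]^{\frac12-\frac1p}
\Big(\sum_\theta\|f_\theta\|_p^p\Big)^{1/p}.
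\end{align*}
Each $\tau$ is the root of an $A$-tree of depth $j$. It follows that
\begin{equation}\label{recursion}
D_A(2j)\lesssim(N/L)^\gamma D_{A'}(i)D_A(j)
+N^{m(\e_0+\frac32)(\frac12-\frac1p)}.
\end{equation}
The number $\e_0$ was defined so that the last exponent equals $2\gamma$, and
the hypothesis $p>2+8/m$ says precisely that $\e_0>0$. Using $P(\alpha)$
twice in (\ref{recursion}), we conclude that
\[
D_A(2j)\lesssim N^{2\gamma}(LN)^\alpha+N^{2\gamma}
\lesssim(N^2)^{\gamma+(1-\frac{\e_0}2)\alpha}.
\]
Since $N^2=4^{2j}$, this proves Proposition \ref{induct}, and with it Theorem
\ref{main}. \qed


\section{Overlap for conical surfaces and $k$-cones}\label{sec-cones}

This section is not part of the proof. It confirms that (\ref{overlap})
places no restriction on the coverings of the surfaces considered in
\cite{LP}.

A conical surface or $k$-cone is a union of simplices $[x_0,\dots,x_k]$ of
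the following kind. There are a linear subspace $L_0$ of dimension $m+1$,
vectors $v_0,\dots,v_k$ affinely independent modulo $L_0$, and bounded
$m$-dimensional surfaces $E_i\subset L_0+v_i$. The vertex $x_i$ lies in
$E_i$, and the tangent spaces to the $E_i$ at the $x_i$ are parallel. For a
conical surface, $E_0$ is nondegenerate, $E_1=\lambda E_0$ (dilation about
the origin) and $x_1=\lambda x_0$. For a $k$-cone, the $E_i$ are closed
convex surfaces with nonzero Gaussian curvature, and the $x_i$ have the same
outward normal.

\begin{lemma}\label{cones}
If $k=0$, or if $S$ is a conical surface or a $k$-cone, then
\begin{equation}\label{flat}
|n(x)-n(a)|\le C_S\dist(x,\eta(a)),\qquad x,a\in S.
\end{equation}
On any surface obeying (\ref{flat}), angular separation implies
(\ref{overlap}).
\end{lemma}

\underline{Proof} For $k=0$, (\ref{flat}) is the Lipschitz bound on $n$. In
the other cases, the tangent hyperplane along a simplex is spanned by its
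edges and the common tangent space of the $E_i$. So $n$ is constant on each
simplex. Write $x=\sum\alpha_ix_i$ in barycentric coordinates, let
$[a_0,\dots,a_k]$ be the simplex containing $a$, and put
$a'=\sum\alpha_ia_i$. Then $a'\in S\cap\eta(a)$, $n(a')=n(a)$ and $x-a'\in
L_0$. The edges $a_i-a_0$ are bounded and congruent to $v_i-v_0$ modulo
$L_0$, so the angle between $\eta(a)$ and $L_0$ is bounded below. Thus
$|x-a'|\le C_S\dist(x,\eta(a))$, and the Lipschitz bound gives (\ref{flat}).

If $a$ is counted in (\ref{overlap}), then
$\dist(x,\eta(a))\lesssim\lambda\delta^{1/2}$. By (\ref{flat}), $n(a)$ lies
in a ball of radius $O_S(\lambda\delta^{1/2})$ about $n(x)$, and angular
separation bounds the number of such $a$. \qed


\end{document}
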